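# Recognizing disk and segment graphs of bounded bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a graph is the intersection graph of unit disks, of arbitrary disks, or of line segments in the plane is complete for the existential theory of the reals. We show that all three problems remain $\exists\mathbb R$-complete on graphs of bounded bandwidth. They are therefore $\exists\mathbb R$-complete also when treewidth, pathwidth and maximum degree are bounded at the same time.

Along the way, we prove that any finite configuration of such objects can be made almost rigid by adding further objects in a prescribed rectangle around it.

## 1 Introduction

A graph is a *disk graph* if its vertices can be mapped to closed disks in the plane so that two vertices are adjacent exactly when their disks meet. Disks of equal size give the *unit disk graphs*, and line segments give the *segment graphs*. For each of these classes, Recognition asks whether a given graph belongs to the class.

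All three problems are complete for $\exists\mathbb R$, the class of problems that reduce to solving polynomial systems over the reals. This is due to Kratochvíl and Matoušek [14] for segments, and to McDiarmid and Müller [16] and Kang and Müller [13] for disks and unit disks.

A common way around such hardness is to bound the treewidth of the input. Does this make Recognition tractable, or at least place it in NP? We show that even the much stronger restriction of bounded bandwidth leaves the complexity unchanged.

**Theorem 1.** *There is a constant $b$ such that Recognition of unit disk graphs, of disk graphs and of segment graphs is $\exists\mathbb R$-complete on graphs of bandwidth at most $b$.*

Thus none of these problems has an algorithm with running time $n^{f(\mathrm{tw}(G))}$ unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\exists\mathbb R$, none of them is in NP on graphs of bounded treewidth.

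Our second result is the geometric tool behind the first. An *object* is a disk of diameter $1$, a disk, or a segment, depending on the class. A *symmetry* is, respectively, an isometry, a Möbius transformation (possibly reversing orientation), or a projective transformation.

**Theorem 2.** *Let $U$ be an open rectangle with sides longer than $20$, let $\mathcal X$ be a finite family of objects in $U$, and let $\varepsilon>0$. There are $\eta>0$ and a finite family $\mathcal P$ of objects in $U$ with the following property. If $\mathcal X'$ arises by moving each member of $\mathcal X$ by less than $\eta$, then for every representation of the intersection graph of $\mathcal P\cup\mathcal X'$, some symmetry takes the objects representing $\mathcal X'$ to within $\varepsilon$ of the corresponding members of $\mathcal X$.*

How can a path-like graph encode an arbitrary polynomial system? Its edges are local, but its non-edges need not be. We force the representation to run back and forth through a large array. Neighbouring rows are far apart in the graph, and they exchange real numbers only by being disjoint. This requires doubly exponential precision, which we generate at one end of the graph and pass along with a constant number of objects per cell.

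The closest earlier result is due to Schaefer [19], who showed that segment graphs are $\exists\mathbb R$-complete to recognize at bounded maximum degree. Bhore, Löffler, Nickel and Nöllenburg [6] proved that unit disk graph recognition is NP-hard for outerplanar graphs. Theorem 1 strengthens Schaefer's result to bounded bandwidth, and it determines the exact complexity for unit disks at bounded treewidth. As far as we know, none of the three problems was known to be $\exists\mathbb R$-hard at bounded treewidth, and the two disk problems were not known to be so at bounded degree.

NP-hardness of the two disk problems goes back to Breu and Kirkpatrick [8] and to Hliněný and Kratochvíl [11]. For contact graphs of unit disks, Lubiw and Schaefer [15] proved $\exists\mathbb R$-completeness. There the edges express exact distances, whereas in our setting they express only inequalities. NP-hardness at bounded bandwidth is known for 1-planarity [4] and for its straight-line version [10].

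Several of our techniques have precedents. Bruhn, Chopin, Joos and Schaudt [9] forced the rectangle representations of certain graphs of bounded bandwidth to wind through the plane. Von Staudt arithmetic, and the replacement of an exact object by nearby ones, are familiar from Mnëv [17] and Shor [22]. Schaefer and Štefankovič [21] combine repeated squaring with separation bounds. Almost rigid intersection graphs were built by Aamand et al. [1] and by Abrahamsen and Walczak [3], and we use the latter's device of forcing near-tangency with $K_{2,n}$. Our treatment of segments contains a local form of the order forcing of [14], and Theorem 2 for unit disks is in the spirit of Beckman and Quarles [5].

Section 2 fixes notation. We prove Theorem 1 in Section 3 and, independently of it, Theorem 2 in Section 4. Section 5 lists some remaining questions.

## 2 Preliminaries

**Graph terminology.** The *bandwidth* of a graph is the least $b$ for which its vertices can be numbered so that adjacent vertices differ by at most $b$. Such a graph has treewidth and pathwidth at most $b$ and maximum degree at most $2b$.

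**Real algebra.** See [20] for background on $\exists\mathbb R$. Membership of Recognition in $\exists\mathbb R$ is standard, so we only prove hardness. We reduce from ETR-INV, which is $\exists\mathbb R$-complete [2]. It asks whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.

Besides the Tarski–Seidenberg theorem, we use the following two results.

**Theorem 3** (special case of [12, Theorem 1]). *Fix an integer $B$. Let $g\in\mathbb Z[x_1,\dots,x_m]$ have degree at most $4$ and coefficients of size $m^{O(1)}$. If the minimum of $g$ on $[-B,B]^m$ is positive, then it is at least $2^{-2^{O(m)}}$.*

**Theorem 4** (Łojasiewicz inequality [7, Corollary 2.6.7]). *Let $g$ be a continuous semialgebraic function on a compact box, with non-empty zero set $Z$. There are $C,\theta>0$ with $\operatorname{dist}(p,Z)\le C|g(p)|^\theta$ for all $p$ in the box.*

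**Objects and contacts.** We treat the three classes together. Families of objects may contain repetitions. The symmetries form a matrix group, in which a translation by a vector of length $\ell\ge1$ has entries $O(\ell^2)$. A symmetry may carry an object through infinity, but it preserves all intersections.

The *position* of a unit disk is its centre, and that of a disk is its centre and radius. Each segment in Section 3 is declared to be a *stub* or a *rail*. The position of a stub is a marked endpoint. The position of a rail is the pair $(a,b)$, where its line is $y=ax+b$ or $x=ay+b$. So positions lie in $\mathbb R^k$, with $k=3$ for disks and $k=2$ otherwise.

We write $|X-X'|$ for the distance between positions. Two objects are *$\varepsilon$-close* if both their Hausdorff distance and the distance of their positions are at most $\varepsilon$. When we change a position slightly, a stub is translated, and a rail keeps its projection to the coordinate axis.

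Two disks are *in contact* if they are externally tangent. A stub and a rail are in contact if they are not parallel and the marked endpoint is an interior point of the rail. Near a pair in contact there is an integer polynomial $h$ in the two positions such that the objects meet if and only if $h\le0$, and are in contact if and only if $h=0$. Both partial gradients of $h$ are non-zero.

For disks, $\nabla_Xh(X,Y)$ is proportional to $(u,1)$, where $u$ is the unit vector from the centre of $X$ towards the point of contact. It is proportional to $u$ for unit disks, to $(a,-1)$ for stubs, and to $(x,1)$ for rails. Hence:

> **(1)** If $X$ and $Y$ are in contact, then there are $Y_1,\dots,Y_k$ arbitrarily close to $Y$ and in contact with $X$, such that the gradients $\nabla_Xh(X,Y_j)$ are linearly independent.

By the implicit function theorem, an object in contact with $X$ can *follow* $X$. That is, it stays in contact under small motions of $X$, with a position that is a continuous semialgebraic function of that of $X$.

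## 3 Proof of Theorem 1

We first arrange a polynomial system in an array. We then simulate each cell of the array by exact contacts, and finally replace the contacts by edges and non-edges.

**Lemma 5.** *Consider systems of $m$ homogeneous equations*
$$\sum_{j=1}^m(\alpha_{ij}x_j+\beta_{ij}x_j^2)=0,\qquad i=1,\dots,m,$$
*each with at most five non-zero coefficients, all of them integers in $[-100,100]$. For some constant $C_0$ it is $\exists\mathbb R$-hard to distinguish between the following cases.*

- *(Yes) There is a solution in $(0,4]^m$ with $x_1=1$.*
- *(No) Every real vector with $x_1=1$ violates some equation by at least $2^{-2^{C_0m}}$.*

*Proof.* Take an instance of ETR-INV and a new variable $t=x_1$. Replace $x=1$ by $x-t=0$. Replace $xy=1$ by $s=x+y$ and $s^2-x^2-y^2-2t^2=0$, with $s$ new. For each original variable $x$, add new variables $y,s,s'$ and the equations
$$s=x+t,\qquad s'=y+t,\qquad 36x^2+36y^2-20s^2-20s'^2+81t^2=0.$$
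For $t=1$ these say that $(4x-5)^2+(4y-5)^2=9$. This is solvable exactly when $x\in[1/2,2]$, and then $y\in[1/2,2]$. Pad the system with trivial equations or with copies of $t$.

A solvable instance gives case (Yes). Otherwise there is no real solution with $t=1$. The vectors with $t=1$ that violate every equation by at most $1$ lie in a box of constant side length. Theorem 3, applied to the sum of the squared equations, gives case (No). ∎

### The array

We encode such a system in a rectangular array of $n=O(m^2)$ *cells*. A cell has *values* $l,r,u,d$ on its left, right, upper and lower side. An *$(\alpha,\beta)$-cell* has the equations $l=r$ and $d=u+\alpha l+\beta l^2$. A *tie* has the equations $l=r=u=d$.

The array has a top row, a row for each variable, and a bottom row. It has a column for each equation, and one for the equation $0=0$. We insert a *blank* row between any two of these rows and a blank column between any two of these columns. We also put three blank columns in front.

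The cell in the row of $x_j$ and the column of equation $i$ is an $(\alpha_{ij},\beta_{ij})$-cell. In the top and bottom rows, the cells of non-blank columns are ties. All other cells are $(0,0)$-cells. If neighbouring cells agree on their common sides, then the column of $0=0$ forces the top and bottom rows to carry the same number. Each other non-blank column then enforces its equation.

Given a solution in case (Yes) and constants $a,c>0$, the *intended values* are as follows. The top and bottom rows carry $a$, the row of $x_j$ carries $cx_j$, and blank rows and columns carry $0$. Every other column carries $a$ plus a partial sum of its equation. Because of the blank rows and columns, we have:

> **(2)** The intended values in any two neighbouring cells are given by one of finitely many polynomial maps, known from the input, evaluated at some $(a',x)$ with $|a'-a|\le2000c$ and $0<x\le4c$.

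Here we assume $4c\le1$. The offset $a$ will let us predict the intersection graph without knowing the solution.

Represent the cells by open squares of side $99$, centred at points of $100\,\mathbb Z^2$. Traverse the rows from the top, alternately to the right and to the left. Prepend $N$ *seed squares* to the left of the first cell, and append one more square beyond the last cell. We will take $N=O(m)$.

Let $S_1,S_2,\dots$ be the resulting sequence of squares, and let $U_i$ be the convex hull of $S_i\cup S_{i+1}$. Then $U_i\cap U_j=\emptyset$ for $|i-j|\ge2$. An object is *deep* in $U_i$ if it lies in $U_i$ at distance more than $3$ from the corners.

Neighbouring cells compare their values by means of *feelers*. Choose coordinates in which the two squares lie below $y=-1/2$ and above $y=1/2$, symmetrically about the $y$-axis.

- For both disk classes, the lower and upper feelers are the disks of diameter $1$ centred at $(0,-1/2)$ and $(0,1/2)$.
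- For segments, the lower feeler consists of two rails, from $(-1,-1)$ and from $(1,-1)$ to $(0,0)$. The upper feeler consists of two rails, from $(-4,1)$ and from $(2,1)$ to $(1,-1/4)$. We call these rails *arms*.

If the lower feeler is raised by a small amount $t$ and the upper one by $t'$, then they are disjoint exactly when $t<t'$. We use two copies of this pair, shifted sideways by $\pm10$. In the first copy each feeler is raised by the value of its own cell on that side, and in the second it is lowered by that value. Every cell gets feelers on all four sides. No feeler enters another square.

### Exact contacts

A *mechanism* is a finite family of objects together with a set of pairs in contact, its *joints*. Other pairs may overlap freely. A *placement* assigns new positions to the objects such that $h=0$ at every joint.

**Lemma 6.** *There is a finite family $F$ of objects near the origin, the* frame, *such that the following holds, where $F_i$ is its translate to the centre of $S_i$. For every cell $S_i$ there is a mechanism that consists of $F_i$, $F_{i+1}$, the feelers of $S_i$, and further objects deep in $U_i$, with these properties.*

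*(a) Every placement sufficiently close to the initial one is taken, by a symmetry close to the identity, to a placement of the following form: $F_i$ and $F_{i+1}$ are in their initial positions, and the feelers are displaced according to values that satisfy the equations of the cell.*

*(b) For all sufficiently small values that satisfy these equations, there is a placement of this form. It depends continuously and semialgebraically on the values, and it is the initial placement when they are zero.*

*(c) The joints form a connected graph on the objects that do not belong to feelers. Every object of a feeler has a joint, and all its joints lead to this graph.*

*Up to translation, finitely many mechanisms suffice.*

*Proof.* **Arithmetic by incidences.** Let $e_1,e_2,e_3$ be a triangle and $e_4$ an interior point, all with algebraic coordinates. Use projective coordinates in which $e_1=(0,0)$, $e_4=(1,1)$, and $e_2,e_3$ are the points at infinity of the axes. Store a number $x$ as the point $(x,0)$.

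Horizontal and vertical projections, via the diagonal where necessary, produce $(x,1)$ and $(0,x)$ from $(x,0)$. They also produce $(x,0)$ and $(y,0)$ from $(x,y)$. Let $\ell$ be the line through $(0,1)$ and $(y,0)$. Its parallel through $(x,1)$ meets the first axis in $(x+y,0)$, and its parallel through $(0,x)$ meets that axis in $(xy,0)$.

At $x=y=0$, each step joins two distinct points or intersects two distinct lines. Only the *base points* $e_1,\dots,e_4,(0,1)$ and the *base lines* $e_ie_j$ occur. So small numbers can be added and multiplied using only points and lines near these.

This suffices to express any polynomial system in variables $t_j$, near a given solution. Replace algebraic coefficients by variables that satisfy their minimal polynomials. For a large integer $M$, introduce $\lambda$ near $1/M$ with $\lambda=M\lambda^2$, which forces $\lambda=1/M$. Store $\lambda t_j$ in place of $t_j$, and homogenize the equations with $\lambda$. Evaluate the positive and negative parts of each equation, using the same point for both results. All intermediate numbers are $O(1/M)$. The coordinates of a point near $e_1$ can also serve as variables.

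**Incidences by contacts.** We next represent each point $p$ by an object $X(p)$ and each incidence by joints.

*Segments.* Let $X(p)$ be a short stub of generic direction with marked endpoint $p$. Lines are rails, and incidences are joints. The frame is $X(e_1),\dots,X(e_4)$. A projective map restores its position after any small motion.

*Unit disks.* Let $X(p)$ have centre $p$. The frame is a disk with six disks around it, all twelve contacts being joints. It is locally rigid. Let $e_4$ be its centre, and let $e_1,e_2,e_3$ be the centres of alternate outer disks.

Strips of unit triangles provide locally rigid bars of length $2$ and $3$. A line is represented by a joint $OA$, which stands for $\{Q:\langle Q-O,A-O\rangle=5/2\}$. To make $Q$ incident with it, add Peaucellier's linkage: points $B\ne C$ and $P\ne Q$ with
$$|OB|=|OC|=3,\qquad |BP|=|PC|=|CQ|=|QB|=2,\qquad |AP|=1.$$
Then $P$ and $Q$ lie on a ray from $O$, and $|OP|\,|OQ|=5$. As $P$ lies on a circle through $O$ with centre $A$, the point $Q$ lies on the stated line.

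Conversely, the linkage follows $Q$ and the line as long as $\sqrt5<|OQ|<5$. This holds if $O$ lies on the perpendicular to the line through $e_4$, since then $5/2\le|OQ|\le4$. All objects lie within distance $11$ of $e_4$.

*Disks.* Let $K=\{|z|\le1\}$. For $v\in\mathbb C=\mathbb R^2$ with $|v|>1$, let $D(v)$ be the disk with centre $v^2/(|v|^2-1)$ and radius $1/(|v|^2-1)$. These are exactly the disks in contact with $K$, and $v$ is determined up to sign.

Let $r,s$ be the radii of $D(v),D(w)$, and let $\vartheta$ be the angle between $v$ and $w$. The squared distance of the centres is $(r-s)^2+4(1+r)(1+s)\sin^2\vartheta$. Since $(1+r)/r=|v|^2$ and $(1+s)/s=|w|^2$, the two disks are in contact if and only if $\det(v,w)=\pm1$.

So we let $X(v)=D(v)$, and we let $D(w)$ represent the line $\{v:\det(v,w)=1\}$. Each of these disks gets a joint to $K$.

Take $e_1,\dots,e_4$ to be $(1,0),(0,1),(3,2),(1,1)$. The base points, the base lines and the additional point $(2,1)$ then correspond to finitely many non-zero rational vectors. Apply to all of them a high power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This preserves determinants and makes all these vectors longer than $2$, so all the disks we need exist and lie near $K$.

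The frame consists of $K$ and the five disks belonging to $e_1,\dots,e_4$ and $(2,1)$, with all contacts as joints. Three mutually tangent disks are unique up to symmetry. Starting from $K$, $X(e_1)$ and $X(e_2)$, each further disk touches three mutually tangent earlier ones. So the frame is locally rigid up to symmetry.

**Reading positions.** We may now use real variables and polynomial equations freely. We may also require that some variables give the position of an object $X(p)$ with $p$ near $e_1$.

Call an object *readable* if joints, variables and equations can be added so that $k$ variables are forced to equal its position, and so that everything added can follow its small motions. Suppose that all objects near $Y$ are readable, and that $X$ is in contact with $Y$. Choose $Y_1,\dots,Y_k$ as in (1), join them to $X$, and let variables $y_j$ read them. Add variables $t$, near the position of $X$, with $h(t,y_j)=0$ for all $j$. By the inverse function theorem, $t$ equals the position of $X$. The $Y_j$ can follow $X$, so $X$ is readable. The same argument applies to all objects near $X$.

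For stubs and unit disks, all objects near $X(e_1)$ are readable to begin with. For disks, we start with a disk that touches $X(e_1)$ at a point outside $K$. Here $Y_1,Y_2,Y_3$ can be taken of the form $X(p)$. They can follow while keeping this form, because gradients at distinct points of contact are independent.

Every object of $F_{i+1}$ or of a feeler can be reached from $X(e_1)$ by a chain of contacts whose other members are deep in $U_i$. So all these objects are readable. Impose on their variables the equations saying that $F_{i+1}$ is in its initial position and that the feelers encode values satisfying the equations of the cell. This gives (a) and (b). Including all base lines in the construction ensures (c). Finally, the mechanism depends only on the kind of the cell and on the direction of $S_{i+1}$. ∎

The frame contains a triangle of centres, four mutually tangent disks, or four points in general position. Each of these determines a symmetry uniquely and smoothly. Hence:

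> **(3)** If two symmetries both take the same family to within $\nu$ of $F$, then they differ by a symmetry that is $O(\nu)$-close to the identity.

### From contacts to intersections

A *direction* at $X$ is the non-zero velocity of its position under a translation or, if $X$ is a rail, under a rotation about an interior point. A direction $\xi$ is *transversal* to a contact with $Y$ if $\nabla_Xh(X,Y)\cdot\xi\ne0$.

Let $V$ be in contact with $X$, and put $\sigma=\nabla_Xh(X,V)\cdot\xi$. Let $X^+,X^-$ be close to $X$. An object close to $V$ *cuts* the pair $X^+,X^-$ if it meets only $X^-$ when $\sigma>0$, and only $X^+$ when $\sigma<0$.

**Lemma 7.** *Let $X$ be deep in $U_i$ and in contact with $Y$, and let $\xi$ be transversal to this contact. There are at most four objects $V_j$ in $U_i$, called* probes, *whose contacts with $X$ are transversal to $\xi$ and which have the following property. If $X^\pm,Y',V_j'$ are sufficiently close to $X,Y,V_j$, and every $V_j'$ cuts $X^+,X^-$, then*
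$$|X^+-X^-|=O\big(|h(X^+,Y')-h(X^-,Y')|\big).$$

*Proof.* For $k=2$, take a contact whose gradient is orthogonal to $\xi$, and perturb it slightly in both senses. For disks, do this at both ends of the diameter perpendicular to the translation.

Disks and segments can be chosen small enough to lie in $U_i$. For unit disks, two antipodal probes have opposite gradients, and one of them lies in $U_i$ because $X$ is deep.

Let $n_j$ be the gradients, with signs chosen so that $n_j\cdot\xi>0$. The inequalities $n_j\cdot\zeta\ge0$ confine $\zeta$ to a cone around $\xi$, which we can make as narrow as we like. On this cone, $|\nabla_Xh(X,Y)\cdot\zeta|=\Omega(|\zeta|)$.

For $\zeta=X^+-X^-$, the cutting conditions give $n_j\cdot\zeta\ge-o(|\zeta|)$. Also $h(X^+,Y')-h(X^-,Y')=\nabla_Xh(X,Y)\cdot\zeta+o(|\zeta|)$. The claim follows. ∎

The next lemma extends Theorem 2 to feelers, which stick out of $U_i$. For each arm, fix an initial piece in $U_i$ that has all points of contact of its joints in its interior. We call an arc of a projective line *close* to the arm if it begins with a segment close to this piece.

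**Lemma 8.** *Let $X$ be an object in an open rectangle $U$, or an object of a feeler of $S_i$ with $U=U_i$, and let $\varepsilon>0$. There are $\varepsilon'>0$ and finitely many objects in $U$ with the following properties. Which of them meet $X$ is unaffected by small perturbations. If they are replaced by $\varepsilon'$-close objects, then any image of an object under a symmetry that meets the same ones as $X$ does is $\varepsilon$-close to $X$.*

*Proof.* For a unit disk, choose three different directions, and in each take one disk that barely overlaps $X$ and one that barely misses it. The centre is then at distance almost $1$ from three distinct points, which locates it.

For a disk, take tiny disks just inside and just outside three boundary points in $U$. These locate the boundary circle. One more disk well inside $X$ selects the correct side.

For a segment, take two tiny segments crossing it near its ends. These locate its line. Add two segments crossing the line just beyond the ends. For an arm, do the same with its initial piece, omitting the segment beyond the outer end. ∎

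We can now carry out the reduction.

*Proof of Theorem 1.* **The seed squares.** Put the frame $F_i$ into every seed square as well, and let $P_i$ be its object $X(e_1)$. In each seed square, place two objects $W,Y$ in contact. We also define perturbations of them that depend on a small *scale* $\delta>0$. In local coordinates:

- For both disk classes, all these objects have diameter $1$. The centres of $W$ and $Y$ are $(0,0)$ and $(0,1)$. The centres of $\widetilde W$, $Y^+$ and $Y^-$ are $(\delta,0)$, $(0,1-\delta^2/4)$ and $(\delta,1-\delta^2/4)$.
- For segments, $W$ and $\widetilde W$ are stubs hanging down from $(0,0)$ and $(\delta,0)$. The rail $Y$ lies on the $x$-axis, and $Y^\pm$ lies on $y=\pm\delta(x-\delta/2)$.

In both cases $W$ meets $Y^+$ but not $Y^-$, and $\widetilde W$ meets $Y^-$ but not $Y^+$. These relations survive small perturbations. As $\delta\to0$, the differences $Y^+-Y^-$ and $W-\widetilde W$ point along fixed directions at $Y$ and $W$.

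Add chains of joints, deep in $U_i$, from $P_i$ to $Y$, from $P_i$ to $W$, and from $W$ to $P_{i+1}$. Choose the last joints of the first two chains transversal to the directions just mentioned. The contact of $W$ and $Y$ is not a joint.

**The vertices.** Put the mechanism of Lemma 6 into every cell. We *double* all objects of the mechanisms except those of feelers, and all objects of the seed chains except $Y$.

To double $X$, choose a direction $\xi$ transversal to all its joints and, if $X=W$, to its contact with $Y$. Replace $X$ by $X^\pm=X\pm\delta_X\xi$, where $\delta_X$ is a scale of its own.

Order the objects as follows. For each seed square in turn, list the first two chains without $Y$ and $W$, then $Y$ (with scale $\delta$), then $W$, then the third chain. Continue with the doubled objects of the mechanisms so that each has a joint to an earlier object. This is possible by Lemma 6(c). The feelers come last. Each feeler is retracted as a whole towards its own square, by a final scale. Every scale will be much smaller than all earlier ones.

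Add probes from Lemma 7 for the following pairs:

- $X^+,X^-$, for every joint of a doubled object $X$;
- $W^+,W^-$, for the contact with $Y$;
- $Y^+,Y^-$, for the last joint of the first chain;
- $W^+,\widetilde W$ and $W^-,\widetilde W$, for the last joint of the second chain.

Each probe follows the midpoint of its pair. Suppose that the values of the cells are small, satisfy the cell equations, and agree on common sides. Place the mechanisms according to Lemma 6(b). If the scales are successively chosen small enough, first-order expansion gives:

> **(4)** Every probe cuts its pair. At a joint whose earlier object is $X$, every copy of the later object meets exactly one of $X^+,X^-$; here $Y^\pm$ and $\widetilde W$ count as copies. Both $W^+$ and $W^-$ meet $Y^+$ but not $Y^-$, and $\widetilde W$ does the opposite. The two arms of a feeler meet, and feelers of different cells are disjoint.

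Let *block $i$* consist of $F_i$, the feelers of $S_i$, and the objects added in $U_i$, in all their copies. The very last frame belongs to the last block. We make the same choices in all blocks of the same kind, so only finitely many blocks occur up to translation.

Fix $\varepsilon>0$ so small that Lemmas 6(a) and 7, and the description of intersections by $h$, apply to objects $\varepsilon$-close to their initial positions. A further upper bound on $\varepsilon$, depending only on the choices made so far, appears after (6).

Use Lemma 8 and Theorem 2 to add to block $i$ finitely many fixed objects in $U_i$, its *pins*. They force the block and $F_{i+1}$ to be $\varepsilon$-close to their initial positions, up to a symmetry. Fix $\eta>0$ such that, for all values smaller than $\eta$ in absolute value, the objects stay within the tolerance of the pins and (4) holds.

Every block has bounded size. Objects of blocks $i$ and $j$ can meet only if $|i-j|\le1$. Indeed, $U_i$ and $U_j$ are otherwise disjoint, a feeler of $S_i$ meets $U_j$ only for $j\in\{i-1,i\}$, and feelers of different cells are disjoint.

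**The edges.** Consider two objects in the same or in consecutive blocks. By (2), their positions for the intended values are semialgebraic functions of $(a',x)$ and of boundedly many scales.

A semialgebraic subset of the line is a finite union of points and intervals. So, if the scales are successively chosen small enough, whether the two objects meet depends only on $(a',x)$ and the order of those scales. By Tarski–Seidenberg, the condition on $(a',x)$ is semialgebraic. Only finitely many such conditions occur, independently of the input.

Write each non-zero polynomial in these conditions as $x^e(q(a')+x\,r(a',x))$ with $q\ne0$. Choose a closed interval $I\subset(0,\eta/2)$ of positive length that contains no root of any $q$. For small $c_0$, all the conditions are constant on $I\times(0,c_0)$, and all the corresponding values are smaller than $\eta$.

Let $a$ be the midpoint of $I$. Fix $c>0$ with $4c<\min(c_0,1)$ and $a\pm2000c\in I$. Then the adjacencies can be read from a fixed finite table, without knowing a solution.

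It remains to exclude the zero solution. Consider the second cell in the row of $x_1$. In this cell and its two horizontal neighbours, the intended values are exactly $l=r=c$ and $u=d=0$. Add to its block a second family of pins. These hold its frame and its left feelers in their intended positions, up to a symmetry and with an error much smaller than $c$. All their adjacencies are known, as the three cells involve no unknown values.

This defines a graph $G$, which can be computed in polynomial time. Listing the blocks in order shows that its bandwidth is bounded by a constant.

In case (Yes), use the intended values and choose the scales one after another, each small enough for all pairs of objects. The result is a representation of $G$.

**Recovering a solution.** Now suppose that $G$ has a representation. Any two consecutive blocks were given the adjacencies of an actual configuration, whether or not the system is solvable. So (4) holds, and the pins apply.

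For each $i$ we obtain a symmetry $\gamma_i$ that takes block $i$ and $F_{i+1}$ to within $\varepsilon$ of their initial positions. We measure positions in block $i$ after applying $\gamma_i$. By (3), passing from $\gamma_i$ to $\gamma_{i+1}$ changes the relevant distances by a factor of at most $2$.

Write $g(X)=|X^+-X^-|$. If $Z'$ meets exactly one of $X^+,X^-$, then $h(Z',X^+)$ and $h(Z',X^-)$ have opposite signs, so both are $O(g(X))$. Together with Lemma 7 this gives:

> **(5)** At a joint with earlier object $X$ and later object $Z$, every copy $Z'$ of $Z$ satisfies $h(Z',X^+)=O(g(X))$. If $Z$ is doubled, then $g(Z)=O(g(X))$.

Consider a seed square and put $g=g(P_i)$. Applying (5) along the first two chains, and Lemma 7 at their ends, we get $|Y^+-Y^-|=O(g)$ and $|W^\pm-\widetilde W|=O(g)$.

The function $\psi(X)=h(X,Y^-)-h(X,Y^+)$ therefore has Lipschitz constant $O(g)$. By (4), it is positive at $W^\pm$ and negative at $\widetilde W$. Hence $\psi(W^\pm)=O(g^2)$. Moreover, $-\psi(W^\pm)\le h(W^\pm,Y^+)\le0$. Lemma 7 now yields $g(W)=O(g^2)$, and (5) along the third chain gives
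$$g(P_{i+1})\le C\,g(P_i)^2.\tag{6}$$

The constant $C$ does not depend on $\varepsilon$. We choose $\varepsilon\le1/(4C)$, so that $Cg(P_1)\le1/2$. Then $Cg(P_{N+1})\le2^{-2^N}$.

By (5), all doubled objects of the mechanisms have $g(X)\le2^{O(n)}2^{-2^N}$. Thus the copies $X^+$ and the feelers satisfy every joint equation up to an error of this order.

Apply Theorem 4 to the sum of the squared joint equations of each mechanism. For a constant $\theta>0$, these objects are within
$$\nu=2^{O(n)}\,2^{-\theta2^N}$$
of an exact placement. By Lemma 6(a), we can adjust $\gamma_i$ slightly and find values for cell $i$, of absolute value at most $1$, that satisfy its equations. After this adjustment, the positions of $F_i$, $F_{i+1}$ and the feelers are within $O(\nu)$ of the exact ones for these values.

By (3), $\gamma_{i+1}\gamma_i^{-1}$ is $O(\nu)$-close to the identity in coordinates centred at $S_{i+1}$. Moving the origin to another cell multiplies this error by $n^{O(1)}$. Composing along the sequence of cells, we find that $\gamma_j\gamma_i^{-1}$ is $n^{O(1)}\nu$-close to the identity for all cells $i,j$.

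Now take two neighbouring cells, which may be far apart in the sequence, and apply the same $\gamma_i$ to both. The positions of their facing feelers are within $n^{O(1)}\nu$ of the exact ones. For segments, the two arms of a feeler meet, so each arm extends from its inner end at least to the intersection of their two lines.

The facing feelers are disjoint in both copies. Hence the two values on the common side differ by at most $n^{O(1)}\nu$.

Summing along rows and columns, we obtain numbers $x_1,\dots,x_m$ that satisfy every equation up to $n^{O(1)}\nu$. By (3), the second family of pins ensures $x_1\ge c/2$. The equations are homogeneous, so dividing by $x_1$ increases the error only by a constant factor.

If $N$ is a sufficiently large constant multiple of $m$, this error is less than $2^{-2^{C_0m}}$. So we are not in case (No), and the theorem follows from Lemma 5. ∎

## 4 Proof of Theorem 2

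Let $H$ be the intersection graph of *all* objects in $U$, except that for arbitrary disks we declare externally tangent disks non-adjacent. In this section segments are not divided into stubs and rails.

**Lemma 9.** *For every finite $\mathcal P_0\subset V(H)$ and every $\varepsilon'>0$, there is a finite set $\mathcal P\supseteq\mathcal P_0$ such that every representation of $H[\mathcal P]$ is taken by some symmetry to one in which the members of $\mathcal P_0$ are $\varepsilon'$-close to their true positions.*

Theorem 2 follows by letting $\mathcal P_0$ consist of the objects that Lemma 8 provides for the members of $\mathcal X$. For arbitrary disks, we shrink all members of $\mathcal P$ slightly, so that their intersection graph is $H[\mathcal P]$.

Suppose that Lemma 9 fails, and choose a bad representation $f=f_{\mathcal P}$ for every finite $\mathcal P\supseteq\mathcal P_0$. Fix an ultrafilter on these sets that contains $\{\mathcal P:X\in\mathcal P\}$ for every object $X$. Limits and the phrase *almost always* refer to this ultrafilter. For a contradiction, it suffices to find symmetries $\gamma=\gamma_{\mathcal P}$ with $\gamma f(X)\to X$ for every $X$. We do so for each class in turn.

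*Proof of Lemma 9 for unit disks.* The centres range over an open rectangle $Q$. Let $Q_j$ be the set of its points at distance more than $j$ from the boundary. As $H$ has finite diameter, we may translate the representations so that the centres converge to a bounded map $\varphi:Q\to\mathbb R^2$. Then
$$|p-q|<1\Rightarrow|\varphi(p)-\varphi(q)|\le1,\qquad|p-q|>1\Rightarrow|\varphi(p)-\varphi(q)|\ge1.$$
We show that $\varphi$ is an isometry. Let $S(p)$ be the circle of radius $1$ around $p$, and let $J$ be the set of discontinuities of $\varphi$ in $Q_1$.

> **(7)** $J$ is meagre.

Call two closed disks $A,B$ with rational centres and radii a *small pair* if the set of points $x$ for which $S(x)$ meets both is covered by two sets of diameter less than $1$. Any two distinct points lie in the interiors of a small pair. So every point of $J$ lies in $\overline{\varphi^{-1}(A)}\cap\overline{\varphi^{-1}(B)}$ for one of countably many small pairs.

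Suppose that such an intersection contains a neighbourhood of some $p\in Q_1$. For each $q\in S(p)$, there are points of $\varphi^{-1}(A)$ both inside and outside $S(q)$. Hence $S(\varphi(q))$ meets $A$, and likewise $B$. But three equally spaced points of $S(p)$ have images at pairwise distance at least $1$. This contradicts smallness and proves (7).

> **(8)** $\varphi$ is continuous on $Q_3$.

Let $p\in J\cap Q_2$, and let $a\ne b$ be cluster values of $\varphi$ at $p$, where $\varphi(p)$ counts as one. If $\varphi$ is continuous at $q\in S(p)$, then approaching $q$ from both sides of the circle gives $|\varphi(q)-a|=|\varphi(q)-b|=1$. This leaves at most two possibilities for $\varphi(q)$. Each fibre of $\varphi$ has diameter at most $1$, so $J$ contains an arc of $S(p)$.

If $p\in J\cap Q_3$, apply this twice. For every unit vector $u$ in some arc, there is an arc of unit vectors $v$ with $p+u+v\in J$. By the Kuratowski–Ulam theorem [18], the set of such pairs $(u,v)$ is not meagre. But $(u,v)\mapsto p+u+v$ is a local homeomorphism wherever $u\ne\pm v$. This contradicts (7) and proves (8).

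So $\varphi$ preserves distance $1$ on $Q_3$. Let $u,v$ be unit vectors at an angle strictly between $60^\circ$ and $120^\circ$. If $p,p+u,p+u+v,p+v$ lie in $Q_3$, their images form a quadrilateral with unit sides and non-zero diagonals, that is, a rhombus.

Thus $\varphi(p+u)-\varphi(p)$ is invariant under $p\mapsto p\pm v$. The sums $v_1-v_2+v_3-v_4$ of such vectors fill a neighbourhood of $0$, so this difference is constant on $Q_6$. Every short vector $w$ is a difference of two unit vectors, so $\varphi(p+w)-\varphi(p)$ is constant on $Q_7$. By continuity, $\varphi$ is affine on $Q_7$. It is therefore an isometry there, and we may assume it is the identity.

Finally, suppose that $\varphi$ is the identity on an open set that meets $S(q)$. Then $\varphi(q)$ has distance $1$ from every point of an arc of $S(q)$, so $\varphi(q)=q$. In this way the identity spreads from $Q_7$ to all of $Q$. ∎

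*Proof of Lemma 9 for disks.* We use the standard model in which disks on the sphere are the unit spacelike vectors of $\mathbb R^{3,1}$ and symmetries are Lorentz transformations. Two disks are in contact when $\langle D,E\rangle=-1$, and disjoint disks satisfy $\langle D,E\rangle<-1$.

> **(9)** If $D$ and $E$ are in contact, then $\langle f(D),f(E)\rangle\to-1$.

In $H$, the disks $D$ and $E$ are non-adjacent and have infinitely many pairwise non-adjacent common neighbours. Map $f(D)$ and $f(E)$ to $\{|z|\le1\}$ and $\{|z|\ge\rho\}$. Every disk meeting both contains a disk of diameter $\rho-1$ in the annulus between them. By area, at most $4(\rho+1)/(\rho-1)$ such disks are pairwise disjoint. Hence $\rho\to1$, which is (9).

Take four mutually tangent disks in $U$, the fourth in the interstice of the others. Their Gram matrix is non-singular. So by (9) we can choose $\gamma$ such that $\gamma f(D)\to D$ for these four. Call a disk *good* if it has this property.

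Suppose that $D$ touches three mutually tangent good disks. By (9), $\gamma f(D)$ converges to one of the two disks that touch these three. If the other one is good and non-adjacent to $D$, then the limit must be $D$. By induction, all disks of the Apollonian packing in the interstice are good.

Let the boundary of a disk $D$ cross circles of this packing transversally in at least three points. Arbitrarily close to each of these points there are tiny good disks inside $D$ and tiny good disks outside $D$. So the boundary of $\gamma f(D)$ converges to that of $D$, and a good disk inside $D$ selects the correct side. Hence the good disks contain a non-empty open set.

If all disks near $D$ are good and $E$ touches $D$, then every disk near $E$ touches four linearly independent good disks. It is therefore good, by (9). Any two disks in $U$ are joined by a chain of contacts in $U$, so all disks are good. ∎

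*Proof of Lemma 9 for segments.* We say that two segments *cross* if they meet in a single point that is interior to both.

> **(10)** If finitely many segments cross $s$ in distinct points, then almost always their images meet $f(s)$ in disjoint sets and in the same order, up to reversal.

Insert two tiny segments crossing $s$ between any two consecutive crossing points. It then suffices to treat three pairwise disjoint segments $a,b,c$ that cross $s$ in this order.

Draw a simple closed polygon $Z$ in $U$ that has $b$ as a side, otherwise avoids $a$, $c$ and $s$, and has $a$ inside and $c$ outside. Choose four pairwise non-consecutive sides $z_1,\dots,z_4$ other than $b$, in cyclic order, and a tiny segment $t_j$ crossing each $z_j$. Choose a connected family of segments $A\ni a$ inside $Z$ that meets $t_1,t_3$ but not $t_2,t_4$. Choose a connected family $C\ni c$ outside $Z$ that meets $t_2,t_4$ but not $t_1,t_3$.

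If the order is wrong, some subsegment of $f(s)$ joins $f(a)$ to $f(c)$ and avoids the image of $Z$. Together with the images of the $t_j$ and of the four remaining parts of $Z$, it gives a plane drawing of $K_{3,3}$ with classes $\{A,z_2,z_4\}$ and $\{C,z_1,z_3\}$. This proves (10).

In particular, the images of crossing segments are almost always not collinear. Otherwise (10), applied with tiny segments on both sides of the crossing, would put each image into the interior of the other.

For every $z\in U$, fix two segments crossing at $z$. Let $\varphi(z)$ be the common point of their images.

> **(11)** Let $z,w$ be points off the line of $s$. Almost always, $\varphi(z)$ and $\varphi(w)$ are off the line of $f(s)$, and they are on the same side of it if and only if $z$ and $w$ are on the same side of the line of $s$.

Take a generic segment $t$ crossing $s$, and let $a$ be one of the segments chosen for $z$. Draw segments $t',t''$ that cross $a$ close to $z$ and on either side of it, then cross $s$, and then cross $t$.

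By (10) for $t$, the points $f(t)\cap f(t')$ and $f(t)\cap f(t'')$ lie in the half of $f(t)$ that corresponds to the side of $s$ not containing $z$. By (10) for $t'$ and $t''$, the points $f(a)\cap f(t')$ and $f(a)\cap f(t'')$ lie on the other side of the line of $f(s)$. By (10) for $a$, so does $\varphi(z)$. The same argument for $w$, with the same $t$, proves (11).

Say that a point $z'=z'_{\mathcal P}$ *tracks* $z$ if, for every $s$ whose line misses $z$, it lies almost always strictly on the same side of the line of $f(s)$ as $\varphi(z)$.

Four points in general position have exactly one bipartition into non-empty parts that cannot be strictly separated by a line. Points tracking them almost always admit the other six separations. They are therefore in general position, with the same inseparable bipartition. In particular, tracking preserves whether the line through two of the points separates the other two.

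> **(12)** Suppose that $a',b',c',d'$ track $a,b,c,d$, and that the distinct lines $ab$ and $cd$ meet in $z\in U$. Then the intersection $z'$ of $a'b'$ and $c'd'$ tracks $z$.

Given $s$, choose four generic points near $z$, one in each quadrant of $ab$ and $cd$, all on the same side of the line of $s$. Their images under $\varphi$ lie in four different regions determined by $a'b'$ and $c'd'$. So $z'$ exists and lies in their convex hull, which proves (12).

Take a triangle in $U$ with an interior point. Let $\gamma$ be the projective map that takes their images under $\varphi$ back to these four points. Let $\mathcal N$ be the set generated from the four points by intersecting lines within $U$. It contains all points of the triangle with rational projective coordinates. Hence it is dense in $U$, and in the part within $U$ of every line it spans. By (12), $\gamma^{-1}(z)$ tracks $z$ for every $z\in\mathcal N$.

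Let $p,q\in\mathcal N$, and choose $r\in\mathcal N$ between them. Separating lines show that $\gamma^{-1}(r)$ lies between $\gamma^{-1}(p)$ and $\gamma^{-1}(q)$. So $\gamma^{-1}$ maps the segment $pq$ to an ordinary segment. If $p$ and $q$ lie on opposite sides of the line of $s$, it follows that the line of $\gamma f(s)$ almost always meets $pq$. Choosing such pairs near two points of $s$, we see that the line of $\gamma f(s)$ converges to the line of $s$.

Consequently, crossing points converge as well. Apply (10) to three segments crossing $s$. It shows that $\gamma f(s)$ contains segments converging to any given closed subsegment of the interior of $s$. The same holds for two segments that cross the line of $s$ just beyond its ends. Their images are disjoint from $\gamma f(s)$, so they bound it at both ends. Hence $\gamma f(s)\to s$. ∎

## 5 Discussion

We have shown that, for unit disks, disks and segments:

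- recognition is $\exists\mathbb R$-complete at bounded bandwidth; and
- finite configurations can be made almost rigid within a prescribed rectangle.

The constant in Theorem 1 comes from compactness arguments, and we have not estimated it. The graphs also contain cliques of large, though bounded, size. The method therefore says nothing about very small widths. In particular, it does not decide whether unit disk graph recognition is $\exists\mathbb R$-hard for outerplanar graphs or for trees.

The reduction uses few properties of the objects: approximate rigidity, the simulation of point–line incidences by contacts, and a second-order effect that squares a small distance. It would be interesting to know whether translates of other smooth, strictly convex semialgebraic bodies have these properties, and whether balls in higher dimensions do. For general convex bodies, the main missing step is a substitute for the explicit linkages in Lemma 6.
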